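# Excluding an apex-forest one tree at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a graph such that $X-x$ is a forest with $n$ vertices whose largest component has $t$ vertices. Hodor, La, Micek and Rambaud proved that $X$-minor-free graphs have layered pathwidth at most $2n-1$. Claus, Hodor, Joret and Morin improved this to $n-1$. We prove the bounds $\lceil(3n+t)/4\rceil$ and $n/2+O(t\log(2n/t))$. The second is asymptotically optimal for every $X$ with $t=o(n)$. We also prove an Erdős–Pósa bound of $10|V(T)|(k-1)$ for rooted models of a tree $T$, answering a question of Hodor et al.

## 1. Introduction

Graphs are finite and simple. A *layering* of $G$ is a sequence $(L_0,L_1,\dots)$ of disjoint sets covering $V(G)$ such that every edge lies in some $L_i\cup L_{i+1}$. The *layered pathwidth* $\operatorname{lpw}(G)$ is the least $w$ such that $G$ has a layering and a path decomposition in which every bag has at most $w$ vertices in each layer.

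A *model* of $H$ in $G$ is a family of disjoint connected *branch sets*, indexed by $V(H)$, such that adjacent vertices of $H$ have adjacent branch sets. It is *$S$-rooted* if every branch set meets $S$.

Throughout, $X$ is an *apex-forest*: it has a vertex $x$ such that $F=X-x$ is a forest. Put $n=|V(F)|=|V(X)|-1\ge2$, and let $t$ be the number of vertices of a largest component of $F$. For a forest $H$, let $H^+$ be $H$ with an added universal vertex, its *apex*. Thus $X\subseteq F^+$. Let $\lambda(X)$ be the largest layered pathwidth of an $X$-minor-free graph.

### Previous results

Dujmović, Eppstein, Joret, Morin and Wood [5] proved that $\lambda(X)$ is finite. The main theorem of Hodor, La, Micek and Rambaud [7] is $\lambda(X)\le 2|V(X)|-3$. They also noted that $K_n$ gives $\lambda(X)\ge\lceil n/2\rceil$ for every $X$.

The best previous upper bound is due to Claus, Hodor, Joret and Morin [2]:
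$$\lambda(X)\le |V(X)|-2=n-1 .$$
They also proved $\operatorname{pw}(G)\le (n-1)\operatorname{rad}(G)$ for connected $X$-minor-free $G$, where $\operatorname{pw}$ is pathwidth and $\operatorname{rad}$ is radius.

The bound $n-1$ is optimal as a function of $n$ alone [2], so any improvement must use the structure of $X$. When $X$ is itself a forest, $\lambda(X)=\lceil n/2\rceil$ follows from the pathwidth bound of [1] by using two layers. When $X$ has a cycle, $X$-minor-free graphs have unbounded pathwidth and that argument fails.

### New results

**Theorem 1.** *Suppose the components of $F$ are divided into $c\ge2$ nonempty groups, each with at most $s\le n$ vertices in total. Put*
$$K=n+(t+1)\lfloor\log_2(c-1)\rfloor .$$
*Every $X$-minor-free graph $G$ satisfies the following.*

* *(a) $G$ has a layering and a path decomposition in which every bag has at most $K$ vertices in $L_0$ and at most $s$ vertices in each other layer.*
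* *(b) $\operatorname{lpw}(G)\le\lceil (K+s)/2\rceil$.*
* *(c) If $G$ is connected, then $\operatorname{pw}(G)\le K+s\cdot\operatorname{rad}(G)$.*

**Corollary 2.** *If $F$ is disconnected, then*
$$\lambda(X)\le\Big\lceil\frac{3n+t}{4}\Big\rceil
\qquad\text{and}\qquad
\lambda(X)\le\Big\lceil\frac{n+t+(t+1)\log_2(2n/t)}{2}\Big\rceil .$$
*If also $t\ge n/2$, then $\lambda(X)\le\lceil (n+t)/2\rceil$. For every disconnected $F$, connected $X$-minor-free graphs satisfy $\operatorname{pw}(G)\le t\cdot\operatorname{rad}(G)+O(n)$.*

In particular,
$$\lambda(X)=\big(\tfrac12+o(1)\big)|V(X)|\qquad\text{whenever } t=o(n).$$
This halves the bound of [2] and matches the lower bound. For example, if $X$ consists of triangles sharing one vertex, then $\lambda(X)=n/2+O(\log n)$. Theorem 1(b) is strictly better than $n-1$ as soon as the components of $F$ split into two groups of at least four vertices each. In the pathwidth bound, the coefficient of the radius drops from $n-1$ to $t$.

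We can always take $s=t$ in Theorem 1 when $F$ is disconnected. For $X=F^+$ this is within one of optimal, however wide $L_0$ is allowed to be.

**Proposition 3.** *Let $t\ge3$. For every integer $K\ge 0$, some $F^+$-minor-free graph does not satisfy Theorem 1(a) with this $K$ and with $s=t-2$. In particular, $\lambda(F^+)\ge t-1$.*

Consequently $\lfloor (n-t)/4\rfloor\le n-\lambda(F^+)\le n-t+1$. So the possible saving for $F^+$ is of the order of the number of vertices outside a largest component of $F$. We claim no improvement when $F$ is connected, and for $X=F^+$ none is then possible. We do not determine $\lambda(F^+)$ exactly in general.

Our second theorem concerns packing rooted trees.

**Theorem 4.** *Let $T$ be a tree, $G$ a graph, $S\subseteq V(G)$ and $k\ge1$. Either $G$ has $k$ disjoint $S$-rooted models of $T$, or some set of at most $10|V(T)|(k-1)$ vertices meets every $S$-rooted model of $T$.*

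Hodor et al. obtained the bound $O(k^2)|V(T)|$ and asked whether $O(k)|V(T)|$ holds [7, Problem 3]. Claus, Joret, Rambaud and Robinson [3] proved a bound linear in $k$. Their coefficient is $2^{O(|V(T)|^2)}$ in general, and smaller for paths and stars. Theorem 4 answers the question. The complete graph on $k|V(T)|-1$ vertices shows that it is optimal up to the factor 10.

### Methods and notation

We grow trees along extremal separations, following Diestel [4]. Partial path decompositions, the contraction argument of Lemma 5, and the recursive layering of Lemma 7 are adapted from [7]. Using a connected remainder as the apex is familiar from treewidth bounds for excluded apex-forests [8, 9]. Treating one tree at a time is inspired by [6]. The main new steps are Lemmas 8 and 10. In both, a completed tree is never rebuilt, and we track only the connections it still needs.

Let $T$ be a forest, and let $Y,Z$ be vertex sets with $|Z|=|Y|+|V(T)|$. A *$(Y,Z)$-model* of $T$ consists of

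* a $Z$-rooted model of $T$, and
* $|Y|$ disjoint paths from $Y$ to $Z$ that avoid this model.

Paths may have a single vertex. By counting, each path and each branch set contains exactly one vertex of $Z$, and the branch sets avoid $Y$.

## 2. Sweeps

In this section $G$ is connected and $V=V(G)$. A *component* of a vertex set means the vertex set of a component of the subgraph it induces. Connected sets are nonempty. We write $N(R)$ for the set of vertices outside $R$ with a neighbour in $R$.

A *region* is a set $R\subseteq V$ such that $V\setminus R$ is connected or empty. We use two immediate facts.

* If $R$ is a region and $v\in R$, then $R-v$ is a region provided that $v$ has a neighbour outside $R$ or $R=V$. Every nonempty region has such a vertex.
* If $R\ne V$ is a region, then so is every union of components of $R$.

Fix a set $P\subseteq V$ of vertices to be ignored, and put $\partial R=N(R)\setminus P$ for $R\subseteq V\setminus P$. Fix also a family $\mathcal L$ of connected regions other than $V$, such that every connected region contained in a member of $\mathcal L$ belongs to $\mathcal L$.

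Let $R'\subseteq R\subseteq V\setminus P$ and $A=(R\setminus R')\cup\partial R$. A *$K$-sweep from $R$ to $R'$* is a path decomposition $(W_1,\dots,W_m)$ of $G[U]$, for some $U\subseteq A$, such that:

1. every bag has at most $K$ vertices;
2. $\partial R\subseteq W_1$ and $\partial R'\subseteq W_m$;
3. every component $D$ of $A\setminus U$ belongs to $\mathcal L$, and $\partial D$ is contained in a bag.

We call these components *hanging*. Condition 2 alone implies that each of them lies in $R\setminus R'$ and satisfies $\partial D\subseteq U$. A $K$-sweep from $R$ to $R'$ followed by one from $R'$ to $R''$ is a $K$-sweep from $R$ to $R''$.

**Lemma 5.** *Let $R'\subseteq R''\subseteq R$, and suppose there is a $K$-sweep from $R$ to $R'$. Suppose there are disjoint paths $Q_z$, for $z\in\partial R''$, where $Q_z$ goes from $z$ to $\partial R'$ and $V(Q_z)-z\subseteq R''\setminus R'$. Then there is a $K$-sweep from $R$ to $R''$.*

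*Proof.* Use the notation $A,U,W_i$ for the given sweep. Put $Z=\partial R''$ and
$$W_i''=(W_i\setminus R'')\cup\{z\in Z: Q_z\text{ meets }W_i\}.$$
Then $|W_i''|\le|W_i|$, $\partial R\subseteq W_1''$ and $Z\subseteq W_m''$. The union of the new bags is $U''=(U\setminus R'')\cup Z$.

Two vertices of $U$ that are consecutive among the vertices of $U$ on $Q_z$ are adjacent, or both lie in $\partial D$ for one hanging component $D$. In either case they share a bag. Hence the new bags containing $z$ form an interval. The other vertices of $U''$ keep their intervals.

Let $D$ be a hanging component of the given sweep, with $\partial D\subseteq W_j$. If $z\in Z\cap D$, then $Q_z$ ends in $U$ and so meets $\partial D$. Therefore
$$(D\cup\partial D)\cap U''\subseteq W_j''. \tag{1}$$
This covers every edge of $G[U'']$ with an end outside $U$. The other edges of $G[U'']$ remain covered.

Finally, let $D''$ be a component of $(A\setminus R'')\setminus U''$. It lies in an old hanging component $D$, so $\partial D''$ lies in a new bag by (1). Each component of $D\setminus D''$ contains a neighbour $z$ of $D''$, and $z\in D\cap U''\subseteq Z$. The path $Q_z$ joins $z$ to $V\setminus D$ and avoids $D''$. Thus $D''$ is a region, and so $D''\in\mathcal L$. ∎

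**Lemma 6.** *Let $R_0\subseteq V\setminus P$ be a nonempty region and $y=|\partial R_0|$. Let $T$ be a forest with $\tau\ge1$ vertices, and let $K\ge y+\tau$. Let $\mathcal R$ be a family of regions contained in $R_0$, with $R_0\in\mathcal R$, that has the following two properties.*

* *(Closure) If $R'\in\mathcal R$ and $R$ is a region with $R'\subseteq R\subseteq R_0$, all of whose components meet $R'$, then $R\in\mathcal R$.*
* *(Step) If $R\in\mathcal R$, $|\partial R|<y+\tau$, $v\in R$ and $R-v$ is a region, then there is a $K$-sweep from $R$ to a member of $\mathcal R$ that is a (possibly empty) union of components of $R-v$.*

*Then there is a $K$-sweep from $R_0$ to some $R\in\mathcal R$ with $R\subsetneq R_0$ such that either*

* *(i) $|\partial R|\le y$, or*
* *(ii) $|\partial R|=y+\tau$, and $G[(R_0\setminus R)\cup\partial R_0]$ contains a $(\partial R_0,\partial R)$-model of $T$.*

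*Proof.* Suppose (i) cannot be achieved. Call $R\in\mathcal R$ *reachable* if there is a $K$-sweep from $R_0$ to $R$. Order $V(T)$ as $a_1,\dots,a_\tau$ so that each vertex has at most one earlier neighbour, and let $T_i=T[a_1,\dots,a_i]$. For $i=0,\dots,\tau$ we construct a reachable $R_i$ such that:

* (α) $|\partial R_i|=y+i$, and every reachable $R\subsetneq R_i$ has $|\partial R|>y+i$;
* (β) $G[(R_0\setminus R_i)\cup\partial R_0]$ contains a $(\partial R_0,\partial R_i)$-model of $T_i$.

The set $R_0$ has these properties, and $R_\tau$ will satisfy (ii).

Suppose $R_i$ is given and $i<\tau$. Then $R_i\neq\emptyset$. If $a_{i+1}$ has an earlier neighbour, choose $v\in R_i$ adjacent to the vertex of $\partial R_i$ in that neighbour's branch set. Otherwise choose any $v\in R_i$ such that $R_i-v$ is a region. In both cases $R_i-v$ is a region. Put $B=\partial R_i\cup\{v\}$. Adding the branch set $\{v\}$ gives a $(\partial R_0,B)$-model of $T_{i+1}$.

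By (Step), some reachable $R\subseteq R_i-v$ has $|\partial R|\le |B|=y+i+1$. Let $R_{i+1}$ be inclusion-minimal among such sets, and put $A=(R_i\setminus R_{i+1})\cup\partial R_i$.

We claim that $G[A]$ has $|B|$ disjoint paths from $B$ to $\partial R_{i+1}$. The claim and the minimality of $R_{i+1}$ give (α). Extending the model along these paths gives (β).

Suppose the claim fails. By Menger's theorem, some $Z\subseteq A$ with $|Z|\le y+i$ meets all such paths, and there are $|Z|$ disjoint such paths, each containing exactly one vertex of $Z$. Let $R''$ be the union of the components of $(A\cup R_{i+1})\setminus Z$ that meet $R_{i+1}$. Then $R''$ avoids $B$, so
$$R_{i+1}\subseteq R''\subseteq R_i-v\qquad\text{and}\qquad\partial R''\subseteq Z.$$
On each of the $|Z|$ paths, the vertices before its vertex of $Z$ lie outside $R''$, and those after it lie in $R''$. The last vertex of each path has a neighbour in $R_{i+1}$. It follows that $\partial R''=Z$.

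We check that $R''$ is a region. The set $O=V\setminus(R_i-v)$ is connected and contains $B\cup P$. Since $G$ is connected and $N(R'')\subseteq Z\cup P$, every vertex outside $R''$ is joined to $O\cup Z$ by a path avoiding $R''$. Each vertex of $Z$ is joined to $B$ by the initial part of its path, which also avoids $R''$. So $V\setminus R''$ is connected.

By (Closure), $R''\in\mathcal R$. By Lemma 5, applied to the final parts of the paths, $R''$ is reachable. This contradicts (α) for $R_i$. ∎

## 3. Layered pathwidth

We continue to assume that $G$ is connected. A set $R\subseteq V$ *carries* a forest $H$ if $G$ has a model of $H^+$ whose apex branch set contains $V\setminus R$. If $R$ carries $H$, then so does every superset of $R$.

We use the following *insertion* operation. Suppose we have a sweep and a path decomposition of each hanging component. For each hanging component $D$, choose a bag $W_j\supseteq\partial D$. After $W_j$, insert consecutively the bags $W_j\cup B$, where $B$ runs through the bags of the decomposition of $D$. The result is a path decomposition that also covers the hanging components. Each of its bags is a bag of the sweep together with at most one bag of one hanging component.

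### 3.1. Regions that do not carry a forest

The next lemma is a variant of the layering results in [2, 7]. We prove it because we exclude only those models whose apex is in a prescribed place.

**Lemma 7.** *Let $H$ be a forest with $s\ge1$ vertices. Let $D\ne V$ be a connected region that does not carry $H$. Then $G[D]$ has a layering $(L_1,L_2,\dots)$ and a path decomposition such that every bag has at most $s$ vertices in each layer, and $L_1$ contains every vertex of $D$ with a neighbour outside $D$.*

*Proof.* We use induction on $|D|$. Let $S\neq\emptyset$ be the set of vertices of $D$ with a neighbour outside $D$. Put $P=V\setminus D$, so that $\partial D=\emptyset$. Let $\mathcal L$ consist of the connected regions contained in $D\setminus S$. Let $\mathcal R$ consist of the regions contained in $D$ all of whose components meet $S$.

We apply Lemma 6 with $R_0=D$, $T=H$ and $K=s$. (Closure) is clear. For (Step), the single bag $\partial R\cup\{v\}$ is an $s$-sweep from $R$ to the union of those components of $R-v$ that meet $S$.

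In outcome (ii), the set $R\cup(V\setminus D)$ is connected and adjacent to every branch set of the model of $H$. Then $D$ carries $H$, a contradiction. So (i) holds: $R\subsetneq D$ and $\partial R=\emptyset$. Since $D$ is connected, $R=\emptyset$.

Let $U$ be the union of the bags of this sweep. Hanging components avoid $S$, so $S\subseteq U$. Each hanging component is a smaller connected region that does not carry $H$, so induction applies to it. Put $L_1=U$, move the layers of each hanging component up by one, and insert their path decompositions. ∎

### 3.2. The main sweep

Let $F_1,\dots,F_c$ be the forests formed by the groups in Theorem 1. Assume that $G$ is $X$-minor-free, and hence $F^+$-minor-free.

Let $\mu(R)$ be the largest $p\ge0$ such that $R$ carries the disjoint union $F_{i_1}\sqcup\dots\sqcup F_{i_p}$ for *every* choice of indices, with repetitions allowed. The function $\mu$ is monotone under inclusion, and $\mu(V)\le c-1$. If $\mu(R)=0$, then $R$ fails to carry some $F_i$.

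If $C,C'$ are distinct components of a region other than $V$, then
$$\mu(C\cup C')\ge\mu(C)+\mu(C'). \tag{2}$$
To see this, suppose $C$ carries $H$ with apex set $Q$, and $C'$ carries $H'$ with apex set $Q'$. The set $O=V\setminus(C\cup C')$ is connected, and no edge joins $C$ to $C'$. Hence $O\cup(Q\cap C)\cup(Q'\cap C')$ is connected and adjacent to all the other branch sets of both models. Thus $C\cup C'$ carries $H\sqcup H'$, which proves (2).

From now on, $\mathcal L$ is the family of connected regions $D\neq V$ with $\mu(D)=0$.

Given $P$, call a connected set $R\subseteq V\setminus P$ *$H$-free* if $G[R]$ has no model of $H^+$ whose apex set is adjacent to every vertex of $\partial R$. This forces $H$ to have at least one vertex, since otherwise $R$ itself is such an apex set.

*Connected subsets of $H$-free sets are $H$-free.* Indeed, let $R'\subseteq R$ be connected sets, and let $Q$ be the apex set of such a model in $R'$. Every component of $R\setminus R'$ contains a vertex of $\partial R'$, so $Q\cup(R\setminus R')$ is connected. This set is adjacent to every vertex of $\partial R$, so it gives such a model in $R$.

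**Lemma 8.** *Let $P\subseteq V$, and let $H$ be a forest whose components have at most $t$ vertices. Let $R\subseteq V\setminus P$ be an $H$-free connected region, and let $j\ge0$ be an integer with $\mu(R)<2^{j+1}$. Then there is a $K'$-sweep from $R$ to $\emptyset$, where*
$$K'=|\partial R|+|V(H)|+(t+1)j .$$

*Proof.* We use induction on $|R|$, for all $P,H,j$ simultaneously. Let $T$ be a component of $H$, and put $\tau=|V(T)|$ and $y=|\partial R|$. Let $\mathcal R$ consist of $\emptyset$ and the connected regions contained in $R$. We apply Lemma 6 with $R_0=R$ and bound $K'$. (Closure) is clear.

*Verification of (Step).* Let $C\in\mathcal R$ with $|\partial C|<y+\tau$, and let $v\in C$ be such that $C-v$ is a region. Put $B=\partial C\cup\{v\}$. Since $|B|\le y+\tau\le K'$, the single bag $B$ is a $K'$-sweep from $C$ to $C-v$. We are done if $C-v=\emptyset$.

Otherwise let $C_0,\dots,C_r$ be the components of $C-v$, with $\mu(C_0)$ largest. By (2), $\mu(C_i)<2^j$ for $i\ge1$. Put $E_i=C_0\cup\dots\cup C_i$, so that $\partial E_i\subseteq B$. Since $E_r=C-v$ and $E_0\in\mathcal R$, it suffices to find a $K'$-sweep from $E_i$ to $E_{i-1}$ for each $i\ge1$.

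If $\mu(C_i)=0$, use the single bag $\partial E_i$ and let $C_i$ hang.

Otherwise $j\ge1$. Put $M=\partial E_{i-1}$, and note that $v\in M$. Put $P'=P\cup(M-v)$. With respect to $P'$, the boundary of $C_i$ is
$$\partial'C_i=(\partial C_i\setminus M)\cup\{v\}.$$

We claim that $C_i$ is $H$-free with respect to $P'$. Suppose $G[C_i]$ has a model of $H^+$ whose apex set $Q$ is adjacent to every vertex of $\partial'C_i$. Then $Q\cup(C\setminus C_i)$ is connected, through $v$. It is adjacent to every vertex of $\partial C$, because a vertex of $\partial C$ with no neighbour in $C\setminus C_i$ belongs to $\partial C_i\setminus M$. This is impossible, since $C\subseteq R$ is $H$-free.

By induction, there is a sweep from $C_i$ to $\emptyset$ with respect to $P'$ whose bags have size at most $|\partial C_i\setminus M|+1+|V(H)|+(t+1)(j-1)$. Add $M$ to every bag. Since $\partial E_i=\partial C_i\cup M$, the result is a sweep from $E_i$ to $E_{i-1}$ with respect to $P$. Since $|\partial E_i|\le y+t$, its bags have size at most
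$$|\partial E_i|+1+|V(H)|+(t+1)(j-1)\le K'.$$
This proves (Step).

*Completing the sweep.* Lemma 6 gives a $K'$-sweep from $R$ to some $R'\in\mathcal R$ with $R'\subsetneq R$. We may assume that $R'\ne\emptyset$. Note that $\mu(R')<2^{j+1}$.

In outcome (i), $R'$ is $H$-free and $|\partial R'|\le y$. Induction gives a $K'$-sweep from $R'$ to $\emptyset$.

In outcome (ii), we claim that $R'$ is $(H-V(T))$-free. Suppose $G[R']$ has a model of $(H-V(T))^+$ whose apex set $Q$ is adjacent to every vertex of $\partial R'$. Take the $(\partial R,\partial R')$-model of $T$ given by (ii). Its branch sets lie in $R\setminus R'$ and are adjacent to $Q$. Add its $y$ paths to $Q$, omitting their first vertices. This gives a model of $H^+$ in $G[R]$ whose apex set is adjacent to every vertex of $\partial R$, a contradiction.

Since $|\partial R'|+|V(H)|-\tau=y+|V(H)|$, induction again gives a $K'$-sweep from $R'$ to $\emptyset$. In both outcomes, concatenate the two sweeps. ∎

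### 3.3. Proofs of the bounds

*Proof of Theorem 1.* By treating components separately, we may assume that $G$ is connected. Put $j=\lfloor\log_2(c-1)\rfloor$, so that $\mu(V)<2^{j+1}$.

(a) With $P=\emptyset$, the region $V$ is $F$-free and $\partial V=\emptyset$. Lemma 8 gives a $K$-sweep from $V$ to $\emptyset$. Let $L_0$ be the union of its bags. Every hanging component is a connected region, other than $V$, that fails to carry some $F_i$. Apply Lemma 7 to each of them, take the unions of their layers as $L_1,L_2,\dots$, and insert their path decompositions.

(b) Start from (a). Colour $L_0$ with colours $1,\dots,K$ so that vertices sharing a bag get different colours. This can be done greedily, in order of first appearance. Put $w=\lceil(K+s)/2\rceil$, so that $s\le w\le K$. Move the vertices with colours greater than $w$ to $L_1$. All their neighbours lie in $L_0\cup L_1$, so we still have a layering. Each bag now has at most $w$ vertices in $L_0$, at most $K-w+s\le w$ in $L_1$, and at most $s$ in each other layer.

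(c) Let $u$ be a centre of $G$. Apply Lemma 8 with $P=\{u\}$ to each component of $G-u$. Concatenate the sweeps, add $u$ to every bag, and continue as in (a). Since $u\in L_0$, we have $L_i=\emptyset$ for $i>\operatorname{rad}(G)$. So every bag has at most $K+1+s\cdot\operatorname{rad}(G)$ vertices. ∎

*Proof of Corollary 2.* For $c=2$ we have $K=n$. Assigning each component in turn to the currently smaller of two groups gives $s\le(n+t)/2$. If $t\ge n/2$, taking a largest component as one group gives $s=t$. Theorem 1(b) gives the bounds $\lceil(3n+t)/4\rceil$ and $\lceil(n+t)/2\rceil$.

For the remaining bounds, start with one group per component. Merge two groups whenever their union has at most $t$ vertices. At the end $s=t$, $c\ge2$, and any two groups together have more than $t$ vertices. Hence $c<2n/t$ and $K\le n+(t+1)\log_2(2n/t)=O(n)$. Apply Theorem 1(b) and (c). ∎

*Proof of Proposition 3.* Choose $d$ such that the complete ternary tree of height $d$ has pathwidth at least $K+t$. Start with one vertex in round 0 and perform $2d$ further rounds. In each round, for every vertex $v$ created in the previous round, add three new copies of $K_{t-1}$ and join them completely to $v$. Every block of the resulting graph has $t$ vertices. Since $F^+$ has a 2-connected subgraph with $t+1$ vertices, the graph is $F^+$-minor-free.

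Suppose it satisfies Theorem 1(a) with $s=t-2$. The vertices of rounds $0,\dots,d$ contain a complete ternary tree of height $d$, so they do not all lie in $L_0\cup L_1$. Let $v$ be one of them in a layer $L_i$ with $i\ge2$.

A copy of $K_{t-1}$ attached to a vertex of $L_i$ avoids $L_0$ and lies in a bag, so it is not contained in one layer. It therefore meets two consecutive layers, one of which is $L_i$. Applying this repeatedly, starting from $v$, we find a complete ternary tree of height $d$ in $L_i$. This is impossible, since every bag has at most $t-2$ vertices in $L_i$. ∎

## 4. Packing rooted trees

In this section $T$ is a fixed tree, $t=|V(T)|$, and $G$ need not be connected.

A set *separates* two vertex sets if it meets every path between them, including one-vertex paths. A *$Y$–$S$ linkage* is a family of $|Y|$ disjoint paths from $Y$ to $S$. A *separation* is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$.

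Call $(G,S)$ *thin* if $S$ has an ordering in which every initial segment is separated from the rest of $S$ by fewer than $2t$ vertices.

**Lemma 9.** *Let $(G,S)$ be thin, and let $\mathcal H$ be a family of connected subgraphs, each meeting $S$. If $\mathcal H$ has no $k$ disjoint members, then some set of at most $(4t-1)(k-1)$ vertices meets all its members.*

*Proof.* We use induction on $k$, and may assume that $\mathcal H\neq\emptyset$. Let $s_1,\dots,s_\ell$ be the ordering, and put $S_j=\{s_1,\dots,s_j\}$. Let $Z_j$ separate $S_j$ from $S\setminus S_j$, with $|Z_j|<2t$ and $Z_0=Z_\ell=\emptyset$. Let $A_j$ be the union of $Z_j$ and the components of $G-Z_j$ that meet $S_j$.

Choose the least $j$ such that $A_j$ contains some $H\in\mathcal H$. Then $1\le j\le \ell$. Put $W=Z_{j-1}\cup Z_j\cup\{s_j\}$, so that $|W|\le4t-1$.

A member $H'$ avoiding $W$ cannot meet $S_{j-1}$, by the choice of $j$. So it meets $S\setminus S_j$. It is therefore disjoint from $A_j$, and hence from $H$. Thus there are no $k-1$ disjoint members avoiding $W$, and induction applies to these members. ∎

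**Lemma 10.** *Let $Y,S\subseteq V(G)$ and $k\ge1$. Suppose $G$ has a $Y$–$S$ linkage, but no such linkage can be chosen disjoint from $k$ disjoint $S$-rooted models of $T$. Then there is a set $W$ separating $Y$ from $S$ such that $(G-W,S\setminus W)$ is thin and*
$$|W|\le4|Y|+6t(k-1).$$

Theorem 4 follows by applying Lemma 10 with $Y=\emptyset$, and then Lemma 9 to the $S$-rooted models of $T$ in $G-W$.

*Proof.* We use induction on $|S|+k$. If $S=\emptyset$, take $W=\emptyset$. Assume that $S\neq\emptyset$, and put $m=|Y|$. For $I\subseteq S$ define:

* $f(I)$, the least order of a separation $(A,B)$ with $Y\cup I\subseteq A$ and $S\setminus I\subseteq B$;
* $g(I)$, the least size of a set separating $I$ from $Y\cup(S\setminus I)$.

Thus $f(\emptyset)=m$ and $g(\emptyset)=0$. Call $I$ *accessible* if it has an ordering in which every initial segment $J$, including $I$, has $f(J)<m+t$. Call $I$ *narrow* if it has an ordering in which every proper initial segment $J$ has $g(J)<2t$.

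A *state* is a triple $(I,A,B)$, where $I$ is accessible and $(A,B)$ is a separation with $Y\cup I\subseteq A$ and $S\setminus I\subseteq B$. Its order is $|A\cap B|$. Write $(I,A,B)\le(I',A',B')$ if $I\subseteq I'$, $A\subseteq A'$ and $B\supseteq B'$.

A state is *extreme* if every strictly greater state has larger order. It is *linked* if $G[B]$ has an $(A\cap B)$–$(S\setminus I)$ linkage. By Menger's theorem, a state that is not linked lies below a state with the same $I$ and smaller order. Hence extreme states are linked, and so are states $(I,A,B)$ of order $f(I)$.

**Step 1: combining solutions.** Let $(I,A,B)$ be a state with $I$ narrow. Let $Z=A\cap B$ and $Y^*\subseteq Z$. Put
$$G^*=G[B]-(Z\setminus Y^*),\qquad S^*=(S\setminus I)\cap V(G^*).$$
Suppose that

* $W_0\supseteq Z\setminus Y^*$ separates $I$ from $Y\cup(S\setminus I)$ in $G$, and
* $W^*$ separates $Y^*$ from $S^*$ in $G^*$, and $(G^*-W^*,S^*\setminus W^*)$ is thin.

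We claim that $W=W_0\cup W^*$ separates $Y$ from $S$, and that $(G-W,S\setminus W)$ is thin.

A component of $G-W$ that meets $S\setminus I$ cannot meet $Z$, since a shortest path in it from $S\setminus I$ to $Z$ would join $S^*$ to $Y^*$ in $G^*-W^*$. So this component lies in $B\setminus A$. In particular it lies in $G^*-W^*$ and avoids $Y\cup I$. Since $W_0$ separates $I$ from $Y$, the set $W$ separates $Y$ from $S$. For thinness, list $I\setminus W$ in its narrow ordering, followed by $S^*\setminus W$ in its thin ordering.

**Step 2: ending some of the paths.** Let $(I,A,B)$ be a linked state, and put $Z=A\cap B$. Write $|Z|=m+e$, where $e$ may be negative. Let $p$ be the largest number of disjoint paths from $Y$ to $I$ in $G[A]$.

Truncating a $Y$–$S$ linkage gives a $Y$–$(I\cup Z)$ linkage in $G[A]$. The sets of last vertices of families of disjoint paths starting in $Y$ are the independent sets of a matroid [10]. In this matroid for $G[A]$, extend a basis of $I$ to a basis of $I\cup Z$. We obtain $m$ disjoint paths in $G[A]$ starting in $Y$. Of these, $p$ end in $I$, and the ends of the others form a set $Y^*\subseteq Z$ of size $m-p$.

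By Menger's theorem, some set $Q$ of $p$ vertices separates $Y$ from $I$ in $G[A]$. The first $p$ paths contain all of $Q$, so the others avoid it. Hence $Q$ also separates $I$ from $Y^*$ in $G[A]$. Therefore $W_0=Q\cup(Z\setminus Y^*)$ separates $I$ from $Y\cup B$ in $G$, and
$$g(I)\le|W_0|\le2p+e. \tag{3}$$

Call the state *reducible* if $I$ is nonempty and narrow and $e\le2p$. In that case define $G^*$ and $S^*$ as in Step 1. Since the state is linked, $G^*$ has a $Y^*$–$S^*$ linkage. Our $m$ paths meet $G^*$ only in their ends in $Y^*$. So they extend any such linkage to a $Y$–$S$ linkage without using further vertices of $G^*$.

Thus $(G^*,S^*,Y^*,k)$ satisfies the hypothesis of the lemma, and $|S^*|<|S|$. Induction and Step 1 give a suitable $W$ with
$$|W|\le4p+4(m-p)+6t(k-1),$$
as required. We may therefore assume that no linked state is reducible. This has two consequences.

*(A) Every accessible set $I$ has $g(I)<2t$. In particular, every accessible set is narrow.*

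Otherwise, let $I$ be a shortest initial segment of an accessible ordering with $g(I)\ge2t$. It is nonempty, accessible and narrow. A state on $I$ of order $f(I)$ is linked and has $e<t$. By (3), $2p\ge 2t-e>e$, so this state is reducible.

*(B) Every state has order at least $m$, and a state with $I\ne\emptyset$ has order greater than $m$.*

Indeed, $f(\emptyset)=m$. If $I\neq\emptyset$ is accessible and $f(I)\le m$, then a state on $I$ of order $f(I)$ has $e\le0$. It is reducible by (A).

**Step 3: advancing a state.** Let $\sigma=(I,A,B)$ be a state of order $r$ such that every state above it has order at least $r$. We claim that there is an extreme state $(I',A',B')\ge\sigma$ of order $r$, with $r$ disjoint paths from $A\cap B$ to $A'\cap B'$ in $G[B\cap A']$.

Choose $(I',A',B')\ge\sigma$ maximal among the states of order $r$. It is extreme, and hence linked. Suppose the paths do not exist. Menger's theorem gives a separation $(C,D)$ of order $q<r$, with $A\subseteq C\subseteq A'$ and $B\supseteq D\supseteq B'$, together with $q$ disjoint paths from $A\cap B$ to $A'\cap B'$ in $G[B\cap A']$. Stop each at its first vertex in $B'$ and continue along the linkage in $G[B']$. This gives $q$ disjoint paths from $C$ to $S\setminus I'$.

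Let $J$ be an initial segment of an accessible ordering of $I'$, and let $(A_J,B_J)$ attain $f(J)$. The separation $(A_J\cup C,\,B_J\cap D)$ has $C$ on its first side and $S\setminus I'$ on its second, so its order is at least $q$. Its order and the order of $(A_J\cap C,\,B_J\cup D)$ sum to $f(J)+q$. Hence
$$f(J\cap C)\le f(J)<m+t.$$
So $I'\cap C$ is accessible. Then $(I'\cap C,C,D)$ is a state above $\sigma$ of order $q<r$, a contradiction.

**Step 4: building one tree.** Order $V(T)$ as $a_1,\dots,a_t$ so that each vertex has at most one earlier neighbour, and let $T_i=T[a_1,\dots,a_i]$. For $i=0,\dots,t$ we find an extreme state $(I,A,B)$ of order $m+i$ such that $G[A]$ contains a $(Y,A\cap B)$-model of $T_i$. For $i=0$, apply Step 3 to $(\emptyset,Y,V(G))$, using (B).

Suppose such a state is given for some $i<t$. Every $z\in A\cap B$ has a neighbour in $B\setminus A$. Otherwise $(A,B-z)$ is a separation of order $m+i-1$, so $I\cup(\{z\}\cap S)$ is accessible, and together they form a greater state of smaller order.

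Also $B\setminus A\ne\emptyset$. This follows from the previous paragraph if $A\cap B\ne\emptyset$. If $A\cap B=\emptyset$, then $I=\emptyset$ by (B), and so $\emptyset\neq S\subseteq B\setminus A$.

Choose $v\in B\setminus A$, adjacent to the branch set of the earlier neighbour of $a_{i+1}$ if there is one. Use $\{v\}$ as the branch set of $a_{i+1}$. The state $(I,A\cup\{v\},B)$ has order $m+i+1$. Since $(I,A,B)$ is extreme, every state above the new one has at least this order. Apply Step 3 and extend the model along the resulting paths. This completes the construction.

**Step 5: induction on $k$.** Take the state $(I,A,B)$ obtained for $i=t$. Put $Y^*=A\cap B$, $G^*=G[B]$ and $S^*=S\setminus I$. The state is linked, so $G^*$ has a $Y^*$–$S^*$ linkage.

Any such linkage extends the $(Y,Y^*)$-model of $T$ to an $S$-rooted model of $T$ and a disjoint $Y$–$S$ linkage, without using further vertices of $G^*$. Hence $k\ge2$, and $(G^*,S^*,Y^*,k-1)$ satisfies the hypothesis of the lemma. Let $W^*$ be given by induction.

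By (A), $I$ is narrow, and some set $W_0$ of fewer than $2t$ vertices separates $I$ from $Y\cup(S\setminus I)$. By Step 1, $W=W_0\cup W^*$ has the required properties, and
$$|W|\le2t+4(m+t)+6t(k-2)=4m+6t(k-1).\qquad∎$$
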